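\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vhs}{$\CC$-\textsc{vhs}}

\title[Linear representations of K\"ahler groups]
{Linear representations of K\"ahler groups:
a short proof of the factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

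\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zuo and Campana--Claudon--Eyssidieux:
the Shafarevich variety of a representation of a K\"ahler group with
semisimple Zariski closure exists, is projective, and is of general type when
the image is torsion free. The proof stays in the K\"ahler category. It needs
no moduli space of Higgs bundles, no additivity theorem for Kodaira dimensions,
no Lefschetz theorem for foliations, and no generic semipositivity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear representations of K\"ahler groups are studied through two kinds of
harmonic maps: to symmetric spaces, after Corlette and Simpson \cite{Cor88,S92},
and to buildings, after Gromov and Schoen \cite{GS92}. Work of Mok \cite{Mok92},
Zuo \cite{Z96} and Eyssidieux \cite{E04} with these tools led to the main
theorem of Campana, Claudon and Eyssidieux \cite[Th\'eor\`eme 1]{CCE15}.

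Let $\rho$ be a representation of $\pi_1(X)$, with $X$ compact K\"ahler. A
\emph{Shafarevich morphism} for $\rho$ is a holomorphic surjection
$sh_\rho:X\to Sh_\rho(X)$ onto a normal space, with connected fibres, that has
the following property. For every holomorphic map $f:Z\to X$ from a connected
compact complex space, $sh_\rho\circ f$ is constant if and only if
$\rho(f_*\pi_1(Z))$ is finite. Such a morphism is unique, and it is a
holomorphic model of the $\Gamma$-reduction of \cite{Ca94,Ko93}.

\begin{thmi}\label{t1}
Let $X$ be a compact K\"ahler manifold and $\rho:\pi_1(X)\to\GL_N(\CC)$ a
representation whose image has Zariski closure with semisimple identity
component.
\begin{enumerate}[(1)]
\item The morphism $sh_\rho$ exists, and $Sh_\rho(X)$ is a normal projective
variety.
\item If the image of $\rho$ is torsion free, $Sh_\rho(X)$ is of general type.
\item If $e:X'\to X$ is a finite \'etale cover and $e^*\rho$ has torsion-free
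image, then $e^*\rho$ factors through the fundamental group of
$Sh_{e^*\rho}(X')$, and hence through any smooth model of it.
\end{enumerate}
\end{thmi}

The proof in \cite{CCE15} has three stages. It reduces to projective $X$ by a
K\"ahler additivity theorem for Kodaira dimensions. It then quotes \cite{E04}
for the existence and projectivity of $Sh_\rho(X)$. Finally it obtains (2) from
Simpson's absolute constructible sets, a rank theorem for harmonic maps
\cite[Prop.~5.4.6]{E04}, and an orbifold form of Koll\'ar's additivity theorem.
For algebraic $X$ there are later constructions of $sh_\rho$ by Deng and
Yamanoi \cite{DY23} and by Brunebarbe \cite{Bru23}. There is also a second proof
of (2), by Cadorel, Deng and Yamanoi \cite{CDY25}, which depends on the theorem
of Campana and P\u aun \cite{CP19} even in the compact case.

We replace these tools by two statements with short direct proofs. The first
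removes the main difficulty in (2), which is to pass from a spectral cover down
to $X$.

\begin{thmi}\label{t2}
Let $q:Y\to X$ be a finite surjective map from a normal irreducible space to a
compact K\"ahler manifold. Assume that $Y$ has maximal Albanese dimension, and
that each ramification divisor of $q$ lies in the zero set of a nonzero section
of $q^*\Omega^1_X$. Then $\kappa(X)=\kappa(Y)$.
\end{thmi}

Here both invariants of $Y$ are those of a resolution. The second statement is
a K\"ahler form of Simpson's ubiquity theorem. In \cite{CCE15} ubiquity is a
consequence of the reduction to the projective case. Proving it first makes that
reduction unnecessary. We write $\sigma_t$ for the representation obtained from
a reductive $\sigma$ by multiplying its Higgs field by $t$.

\begin{thmi}\label{t3}
Let $X$ be compact K\"ahler and let $C\subset\Hom(\pi_1(X),\GL_r(\CC))$ be
closed and invariant under conjugation. Assume that $C$ contains a reductive
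representation, and that $\sigma_t\in C$ for all reductive $\sigma\in C$ and all
$t>0$. Then $C$ contains the monodromy of a polarized complex variation of Hodge
structure (\vhs).
\end{thmi}

Apart from standard complex geometry, we use the theorems of Corlette--Simpson
and Gromov--Schoen, Kawamata's theorem on the Albanese map when $\kappa=0$, and
the criteria of Boucksom and Nakai--Moishezon. Each is stated where it is needed.

Several ideas are borrowed. The construction of $sh_\rho$ from a
Katzarkov--Zuo reduction and a period map is Eyssidieux's, and our version is
close to \cite{DY23,Bru23}. The use of the energy to find a \vhs\ goes back to
Hitchin \cite{Hit87}; see Spinaci \cite{Spi14} for its critical points over a
K\"ahler base. The treatment of the spectral cover by Kawamata's theorem follows
\cite{Z96,CDY25}. Zuo also used wedge products of spectral forms vanishing along
the ramification, in the case where these forms generically span the cotangent
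bundle. The observation that this rank condition can be dropped, which gives
Theorem~\ref{t2}, is new as far as we know.

Section 2 proves Theorem~\ref{t3}. Section 3 constructs $sh_\rho$. Section 4
proves Theorem~\ref{t2} and completes the proof of Theorem~\ref{t1}.

\medskip
\noindent\textbf{Remark.} The further results of \cite{CCE15}, on holomorphic
convexity and on non-reductive representations, are not treated here.

\section{Harmonic bundles and variations of Hodge structure}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and
$\pi=\pi_1(X)$. \emph{Reductive} means completely reducible. Subvarieties are
closed and irreducible. We denote by $Z'$ a K\"ahler resolution of a subvariety
$Z$. Finite covers and holomorphic images of compact K\"ahler manifolds also have
such resolutions \cite{Var89}. For a connected space $Z$ mapping to $X$, the
pull-back of a representation $\sigma$ is written $\sigma|_Z$, and its image
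$\sigma(\pi_1Z)$.

We use two facts about fundamental groups without comment. Under a surjective
holomorphic map of compact manifolds, the image of $\pi_1$ has finite index. The
image of $\pi_1$ of a general fibre of a fibration is a normal subgroup.

\subsection{Simpson's correspondence}

A \emph{harmonic bundle} is a Higgs bundle $(E,\theta)$ with a hermitian metric
$h$ such that $\nabla+\theta+\theta^*$ is flat, where $\nabla=\nabla'+\bar\partial$
is the Chern connection. The curvature of $\nabla$ then satisfies
\begin{equation}\label{hitchin}
\Theta_h+[\theta,\theta^*]=0.
\end{equation}
Pull-backs, duals and tensor products of harmonic bundles are harmonic.

\begin{thm}[{\cite{Cor88}, \cite{S88}, \cite[\S1]{S92}}]\label{CS}
On a compact K\"ahler manifold:
\begin{enumerate}[(i)]
\item Every reductive representation is the monodromy of a harmonic bundle.
Conversely, in a harmonic bundle the orthogonal complement of a flat subbundle
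is flat.
\item A section of a harmonic bundle is flat if and only if it is holomorphic
and killed by $\theta$.
\item If $(E,\theta)$ has a harmonic metric, so does $(E,t\theta)$ for $t>0$.
\end{enumerate}
\end{thm}

By (ii), applied to $\Hom(E,E')$, the monodromy $\sigma_t$ of $(E,t\theta)$
depends up to conjugacy only on the monodromy $\sigma$ of $(E,\theta)$. This
defines an action of $\RR_{>0}$ on conjugacy classes of reductive
representations. Also by (ii), if $\sigma$ is trivial on a compact K\"ahler
manifold mapping to $X$, then $\theta$ pulls back to zero and $\sigma_t$ is
trivial there too.

\begin{lem}\label{restriction}
Let $F\subset X$ be a connected closed analytic subset, possibly singular and
reducible, and let $\sigma,\sigma'$ be reductive. Then $\sigma|_F$ is reductive.
If $\sigma|_F\simeq\sigma'|_F$, then $\sigma_t|_F\simeq\sigma'_t|_F$ for all
$t>0$.
\end{lem}

\begin{proof}
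A continuous section of a flat bundle over $F$ is flat if and only if it is flat
on a resolution of each component. By (i), the orthogonal projection onto a flat
subbundle of $E|_F$ is therefore flat, which gives the first claim. By (ii), a
continuous isomorphism $E|_F\to E'|_F$ is flat if and only if, on these
resolutions, it is holomorphic and intertwines $\theta$ and $\theta'$. This
condition is unchanged when both fields are multiplied by $t$.
\end{proof}

\subsection{Period maps}\label{periods}

A harmonic bundle is a \vhs\ if it has a holomorphic orthogonal decomposition
$E=\bigoplus E^p$ with $\theta(E^p)\subset E^{p-1}\otimes\Omega^1_X$. We recall
the standard consequences \cite{Gri70,S88}.

The monodromy $\sigma$ preserves the hermitian form $Q=\sum(-1)^ph|_{E^p}$. Let
$\hat X\to X$ be the Galois cover with group $\sigma(\pi)$. The filtration
$\mathcal F^p=\bigoplus_{p'\ge p}E^{p'}$ defines an equivariant holomorphic map
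$\Phi:\hat X\to\cD$, where $\cD$ is homogeneous under $U(Q)$ with compact
stabilizers. For a tangent vector $\xi$, the endomorphism $\theta_\xi$ is
nilpotent, and it vanishes exactly when $d\Phi(\xi)=0$. The line bundle
$\bigotimes_p\det\mathcal F^p$ comes from an equivariant hermitian line bundle
on $\cD$. By \eqref{hitchin}, its curvature on $\hat X$ is
$\xi\mapsto|\theta_\xi|^2$.

\subsection{Ubiquity of variations of Hodge structure}

\begin{proof}[Proof of Theorem \ref{t3}]
We minimize the energy $\mathcal E=\int_X|\theta|_h^2$ over harmonic bundles with
monodromy in $C$.

The minimum is attained. Indeed, a minimizing sequence gives
$\sigma_k$-equivariant harmonic maps $u_k$ from the universal cover to
$\GL_r(\CC)/U(r)$, of bounded energy. The target has nonpositive curvature, so
the Eells--Sampson estimate makes the $u_k$ uniformly Lipschitz. After
conjugating $\sigma_k$, we may assume that they all take the same value at a
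base point. Then $\sigma_k(\gamma)$ is bounded for each $\gamma\in\pi$. Along a
subsequence, $\sigma_k$ converges in $C$, and $u_k$ converges smoothly on compact
sets by elliptic regularity. The limit is a harmonic bundle $(E,\theta,h)$ of
minimal energy $\mathcal E$.

Take $t^2=e^{-1}$. Let $h(e^\psi\cdot,\cdot)$ be a harmonic metric for
$(E,t\theta)$, with $\psi$ self-adjoint for $h$. Its energy $\mathcal E'$ is at
least $\mathcal E$. Write $\theta_j$ for the components of $\theta$ in a unitary
coframe, and $\Lambda$ for contraction with the K\"ahler form. Subtracting the
contracted equations \eqref{hitchin} for the two metrics gives
\[
i\Lambda\bar\partial(e^{-\psi}\nabla'e^{\psi})
+\sum_j\Big(e^{-1}[\theta_j,e^{-\psi}\theta_j^*e^{\psi}]
-[\theta_j,\theta_j^*]\Big)=0 .
\]
Multiply by $\psi$, take the trace and integrate. Since
$i\Lambda\bar\partial=(\nabla')^*$ on $(1,0)$-forms, the first term gives
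\[
I=\int_X\langle e^{-\psi}\nabla'e^\psi,\nabla'\psi\rangle
=\int_X\int_0^1\big|e^{-\mu\psi/2}(\nabla'\psi)e^{\mu\psi/2}\big|^2\,d\mu\ \ge0 .
\]
At each point, let $\psi_a$ be the eigenvalues of $\psi$, and let $\theta_{ab}$
be the entries of $\theta$ in an orthonormal eigenbasis. Put
$x_{ab}=\psi_a-\psi_b-1$. The remaining terms give
$\int_X\sum(x_{ab}+1)(e^{x_{ab}}-1)|\theta_{ab}|^2$. On the other hand,
$\mathcal E'=\int_X\sum e^{x_{ab}}|\theta_{ab}|^2$. Hence
\[
I+\int_X\sum_{a,b}x_{ab}\,(e^{x_{ab}}-1)\,|\theta_{ab}|^2
+(\mathcal E'-\mathcal E)=0 .
\]
All three terms are nonnegative, so all vanish. Thus $\nabla'\psi=0$, and $\psi$
is parallel because it is self-adjoint. Moreover $\theta_{ab}=0$ unless
$\psi_a=\psi_b+1$. Let $E^p$ be the sum of the eigenbundles of $\psi$ with
$\lfloor-\psi_a\rfloor=p$. These subbundles make $(E,\theta,h)$ a \vhs.
\end{proof}

\section{The Shafarevich morphism}

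The construction has three steps.
\begin{enumerate}[1.]
\item Harmonic maps to buildings give a map $s$ on whose fibres traces are
algebraic integers.
\item Theorem~\ref{t3} gives a \vhs\ with discrete monodromy on these fibres.
\item The morphism $sh_\rho$ is the Stein factorization of $s$ together with the
period map.
\end{enumerate}

\subsection{Spectral forms}

Let $k$ be a finite extension of $\QQ_\ell$, and let $\Delta$ be the extended
Bruhat--Tits building of $\GL_r(k)$. It is a CAT(0) space with compact point
stabilizers. It is a union of apartments $\RR^r$, whose coordinates differ on
overlaps by permutations and translations.

\begin{thm}[{\cite[\S\S6--7]{GS92}; see also \cite[\S1]{E04}}]\label{GS}
Let $\sigma:\pi\to\GL_r(k)$ be reductive. There are a $\sigma$-equivariant
Lipschitz map $u$ from the universal cover of $X$ to $\Delta$, and a closed set
$\Sigma\subset X$ of Hausdorff codimension at least $2$, with the following
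property. Near each point not over $\Sigma$, the map $u$ takes values in an
apartment, and its coordinates $u_1,\dots,u_r$ are pluriharmonic.
\end{thm}

(Treating the irreducible summands and their determinants separately reduces
this to an action with no fixed point at infinity.)

The coefficients of $P_\sigma(\lambda)=\prod_i(\lambda-\partial u_i)$ are bounded
holomorphic symmetric differentials on $X\setminus\Sigma$, so they extend to $X$.
By continuity, $P_\sigma$ splits into linear factors at every $x\in X$. Its
unordered roots $\eta_1,\dots,\eta_r\in T_x^*X$ vary continuously with $x$. They
are the \emph{spectral forms} of $\sigma$. We say that they \emph{vanish on} an
analytic set if they vanish on the tangent spaces at its smooth points.

The next lemma is the basis of the Katzarkov--Zuo reduction \cite{Kat97,Z96,E04}.

\begin{lem}\label{spectral}
\begin{enumerate}[(1)]
\item If the spectral forms vanish on a connected closed analytic set $F$, then
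$\sigma(\pi_1F)$ is bounded.
\item If $Z$ is a subvariety and $\sigma|_{Z'}$ is trivial, then the spectral
forms vanish on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a $C^1$ path $c$ avoiding $\Sigma$, the distance between the endpoints of
$u\circ c$ is at most $2\int(\sum|\eta_i(\dot c)|^2)^{1/2}$. In a chart, almost
all small translates of a $C^1$ path avoid $\Sigma$. So the bound holds for all
$C^1$ paths, by continuity. Hence $u$ is constant on each connected component of
the preimage of $F$, and $\sigma(\pi_1F)$ fixes a point of $\Delta$.

(2) Let $\varphi=d(o,u)^2$ for some $o\in\Delta$, and let
$\omega_\sigma=\sum_j i\,\eta_j\wedge\bar\eta_j$, which is a continuous form. On
an apartment, $d(o,\cdot)^2-\sum u_j^2$ is convex by the CAT(0) inequality. So
$i\partial\bar\partial\varphi\ge2\omega_\sigma$ away from $\Sigma$. This
inequality of currents extends across $\Sigma$, because $\varphi$ is locally
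Lipschitz and $\Sigma$ has zero $(2n-1)$-dimensional measure. Both $\varphi$ and
$\omega_\sigma$ are continuous, so local regularization shows that the inequality
survives pull-back to $Z'$. There $\varphi$ is single-valued and
plurisubharmonic, hence constant. Thus $\omega_\sigma$ pulls back to zero.
\end{proof}

\subsection{The Katzarkov--Zuo reduction}\label{KZsec}

Fix a reductive $\rho$ with torsion-free image. Let $\mathcal Z$ be the set of
subvarieties $Z\subset X$ such that $\rho|_{Z'}$ is trivial. For $r\ge1$ put
\[
R_r=\{\sigma\in\Hom(\pi,\GL_r):\ \sigma|_{Z'}\text{ is trivial for all }
Z\in\mathcal Z\}.
\]
This is an affine algebraic set defined over $\QQ$. It is stable under
conjugation, under semisimplification and, on reductive points, under
$\sigma\mapsto\sigma_t$. It is also stable under the action
$\sigma\mapsto\sigma^\tau$ of $\tau\in\Aut(\CC)$ on matrix entries.

\begin{prop}\label{KZ}
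There are a finite Galois cover $q:Y\to X$ with group $W$ and $Y$ normal, a
complex torus $A$ with an affine action of $W$, and an equivariant holomorphic
map $a:Y\to A$, with the following properties. Write $s:X\to A/W$ for the induced
map.
\begin{enumerate}[(1)]
\item Each ramification divisor of $q$ lies in the zero set of a nonzero section
of $q^*\Omega^1_X$.
\item The map $s$ contracts every $Z\in\mathcal Z$.
\item If $F$ is a connected component of a fibre of $s$, then
$\tr\sigma(\gamma)$ is an algebraic integer for all $r$, all
$\sigma\in R_r(\bar\QQ)$ and all $\gamma\in\pi_1(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider all reductive points of all the $R_r$ over number fields, and all their
completions at finite places. For each such $\sigma$, the tangent directions
killed by its spectral forms are the common zeros of the non-leading coefficients
of $P_\sigma$. They form a closed analytic subset of the projectivized tangent
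bundle. That bundle is compact, so finitely many $\sigma$ cut out the
intersection of all these subsets. Let $P$ be the product of their polynomials
$P_\sigma$.

Let $m$ be the largest number of distinct roots of $P$ at a point, and let $X_0$
be the open set where it is attained. Locally on $X_0$, the distinct roots
$\eta_1,\dots,\eta_m$ are holomorphic forms. The symmetric differential
$\prod_{i\ne j}(\eta_i-\eta_j)$ has no zero on $X_0$ and tends to $0$ at its
boundary. So $X\setminus X_0$ is analytic, by Rad\'o's theorem.

The orderings of the roots form an \'etale cover of $X_0$. A connected component
of it is Galois, with group $W$ say, and it extends to a normal finite cover
$q:Y\to X$. The $\eta_i$ are bounded, so they extend to sections of
$q^*\Omega^1_X$. Over each point outside $X_0$, two of them coincide. This
gives (1).

Let $Y'$ be an equivariant K\"ahler resolution of $Y$. Let $B\subset\Alb(Y')$ be
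the largest subtorus on which all the $\eta_i$ vanish, and put $A=\Alb(Y')/B$. By
functoriality of the Albanese map, $Y'\to A$ is equivariant, and it contracts a
subvariety exactly when the $\eta_i$ vanish on it. In particular it contracts the
fibres of $Y'\to Y$, and so induces $a:Y\to A$.

It follows that $s$ contracts a subvariety of $X$ exactly when the roots of $P$
vanish on it. By the choice of $P$, this holds exactly when the spectral forms of
all our $\sigma$ vanish on it. Lemma~\ref{spectral}(2) now gives (2). In (3) we
may assume that $\sigma$ is reductive. By Lemma~\ref{spectral}(1),
$\sigma(\pi_1F)$ is bounded at every finite place, so its traces are algebraic
integers.
\end{proof}

\subsection{A variation with discrete monodromy on the fibres}

\begin{prop}\label{discrete}
Let $\rho_1\in R_r(\CC)$ be reductive. There are automorphisms
$\tau_1=\mathrm{id},\tau_2,\dots,\tau_k$ of $\CC$ and \vhs's
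$\sigma_1,\dots,\sigma_k\in R_r(\CC)$ such that, for every connected component
$F$ of a fibre of $s$:
\begin{enumerate}[(1)]
\item $\sigma_j|_F\simeq\rho_1^{\tau_j}|_F$ for all $j$;
\item the image of $\pi_1(F)$ under $\sigma=\bigoplus_j\sigma_j$ is discrete.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma\in\pi_1(F)$. The function $\sigma\mapsto\tr\sigma(\gamma)$ on $R_r$
is defined over $\QQ$, and its image is constructible, hence finite or cofinite.
By Proposition~\ref{KZ}(3), the only algebraic values it takes are algebraic
integers. So it takes finitely many values, all of them algebraic integers. In
particular it is constant on each connected component of $R_r(\CC)$.

Call the collection of these traces, for all $F$ and $\gamma$, the \emph{type} of
$\sigma$. There are finitely many types. The representations of a given type form
a closed set, invariant under conjugation and semisimplification. By
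Lemma~\ref{restriction}, two reductive representations of the same type are
isomorphic on every $F$, and they still have the same type after
$\sigma\mapsto\sigma_t$. So $\RR_{>0}$ acts on the finite set of types. This
group is divisible, so it acts trivially. By Theorem~\ref{t3}, \emph{every type
is the type of a} \vhs.

Choose the $\tau_j$ so that the types of the $\rho_1^{\tau_j}$ run once through
an orbit of $\Aut(\CC)$. Let $\sigma_j$ be a \vhs\ of the same type as
$\rho_1^{\tau_j}$. Then (1) holds. The traces of $\sigma$ on $\pi_1(F)$ are
algebraic integers fixed by $\Aut(\CC)$, so they lie in $\ZZ$.

Since $\sigma|_F$ is reductive, the algebra spanned by $\sigma(\pi_1F)$ is
semisimple, and its trace form is nondegenerate. Choose a basis $g_1,\dots,g_d$
of this algebra inside $\sigma(\pi_1F)$. The linear isomorphism
$g\mapsto(\tr gg_i)_i$ sends $\sigma(\pi_1F)$ into $\ZZ^d$. This proves (2).
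\end{proof}

\subsection{Existence and factorization}

\begin{thm}\label{existence}
Every reductive representation $\rho$ has a Shafarevich morphism. If the image of
$\rho$ is torsion free, then moreover:
\begin{enumerate}[(1)]
\item $\rho$ factors through $\pi_1(Sh_\rho(X))$;
\item $s$ factors through a map $g:Sh_\rho(X)\to A/W$, and there is a line bundle
$L$ on $Sh_\rho(X)$ with $L^{\dim T}\cdot T>0$ for every subvariety $T$ of
positive dimension contracted by $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that the image is torsion free. Apply Proposition~\ref{discrete} to
$\rho_1=\rho$, and let $\Phi:\hat X\to\cD$ be the period map of $\sigma$. Let
$\hat F$ be a connected component of the preimage of some $F$. The group
$\sigma(\pi_1F)$ acts cocompactly on $\hat F$. Being discrete, it acts properly
on $\cD$. Hence $\Phi|_{\hat F}$ is proper, and the fibres of
\[
(s,\Phi):\hat X\longrightarrow (A/W)\times\cD
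\]
have compact connected components. By the Stein--Cartan theorem
\cite[Theorem 3]{Car60}, these components are the fibres of a proper holomorphic
map $\hat X\to\hat S$ onto a normal space, through which $(s,\Phi)$ factors.

The group $\sigma(\pi)$ acts properly discontinuously on $\hat S$. The stabilizer
of a point is a finite subgroup of some $\sigma(\pi_1F)$. By
Proposition~\ref{discrete}(1), that group is isomorphic to $\rho(\pi_1F)$, so it
is torsion free. The action is therefore free. Put $S=\hat S/\sigma(\pi)$. The
fibres of $X\to S$ are connected and lift to $\hat X$. So $\sigma$ is trivial on
each of them, and hence so is $\rho$.

Conversely, let $Z\in\mathcal Z$. Then $s$ contracts $Z$. Also $\sigma|_{Z'}$ is
trivial, so $Z'$ lifts to $\hat X$ and $\theta$ vanishes on it. Thus $Z$ is
contracted in $S$. Now let $f:Z\to X$ be a map from any connected compact complex
space with $\rho(\pi_1Z)$ finite. Let $T$ be the image of an irreducible
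component of $Z$. Then $\rho(\pi_1T')$ is finite, hence trivial, so
$T\in\mathcal Z$. Therefore $f(Z)$ is contracted, and $X\to S$ is the Shafarevich
morphism.

A local system that is trivial on the fibres of a proper surjection with
connected fibres descends to the base. This gives (1).

For (2), pull the line bundle of \S\ref{periods} back from $\cD$ to $\hat S$ and
descend it to a bundle $L$ on $S$. Let $T$ be contracted by $g$. On a lift of $T$
to $\hat S$, the map to $\cD$ has discrete fibres, so it is generically an
immersion. Since $T$ is the image of a subvariety of $X$, the formula of
\S\ref{periods} shows that the curvature of $L$ is semipositive on $T$ and
positive at a general point. Hence $L^{\dim T}\cdot T>0$.

In general, Selberg's lemma gives a finite Galois \'etale cover $e:X'\to X$ on
which the image is torsion free. By uniqueness, the Galois group $H$ acts on
$Sh_{e^*\rho}(X')$. Finiteness of $\rho(\pi_1Z)$ is unaffected by finite
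\'etale covers of $Z$. So $X\to Sh_{e^*\rho}(X')/H$ is the Shafarevich morphism
of $\rho$.
\end{proof}

\section{Structure of Shafarevich varieties}

We prove two criteria for general type, one for spectral covers and one for
variations of Hodge structure. An induction then combines them.

\subsection{Descent of the Kodaira dimension}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $Y'$ be a K\"ahler resolution of $Y$, and let $V=H^0(Y,q^*\Omega^1_X)$.
Elements of $V$ define holomorphic $1$-forms on $Y'$, so they are closed. Let
$D_1,\dots,D_k$ be the ramification divisors. For each $j$, choose
$\eta_j\in V\setminus\{0\}$ vanishing along $D_j$.

Fix $j$. Choose $\alpha_1=\eta_j,\alpha_2,\dots,\alpha_c\in V$ forming a basis of
the span of $V$ at a general point. Since $Y$ has maximal Albanese dimension,
there are holomorphic $1$-forms $\beta_{c+1},\dots,\beta_n$ on $Y'$ such that
\[
\Omega_j=\alpha\wedge\beta_{c+1}\wedge\dots\wedge\beta_n\ne0,
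\qquad\text{where }\alpha=\alpha_1\wedge\dots\wedge\alpha_c .
\]
We claim that $\Omega_j$ is a holomorphic section of $q^*K_X$ that vanishes along
$D_j$. As $Y$ is normal, it suffices to check this at a general point of each
$D_l$.

There $q$ has the form $(y,z_2,\dots,z_n)\mapsto(y^e,z_2,\dots,z_n)$, and
$q^*\Omega^1_X$ has the basis
\begin{equation}\label{basis}
y^{e-1}dy,\ dz_2,\ \dots,\ dz_n .
\end{equation}
The form $\eta_l$ is closed and vanishes along $D_l=\{y=0\}$. So it has a
primitive that vanishes on $D_l$. At a general point this primitive is $y^m$
times a unit. Multiplying $y$ by a unit does not change the module spanned by
\eqref{basis}, so we may assume that
\[
\eta_l=m\,y^{m-1}dy .
\]
Here $m>e$, because $\eta_l$ vanishes along $D_l$ as a section of
$q^*\Omega^1_X$.

Now $\alpha\wedge\eta_l=0$ by the choice of $c$, so $\alpha\wedge dy=0$. Expand
$\alpha$, which is a holomorphic section of $\bigwedge^cq^*\Omega^1_X$, in the
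basis \eqref{basis}. Every monomial that occurs must contain $y^{e-1}dy$. Hence
$\Omega_j$ is divisible by $y^{e-1}$, which means that it is a holomorphic
section of $q^*K_X$. If $l=j$, then $\Omega_j$ has the factor $\eta_j$, so it is
divisible by $y^{m-1}$ and hence by $y^e$. This proves the claim.

Thus $\Omega=\Omega_1\cdots\Omega_k$ is a nonzero section of $q^*K_X^{\otimes k}$
vanishing along every $D_l$. Let $d=\deg q$. A section of $K_{Y'}^{\otimes\nu}$
is a meromorphic section of $q^*K_X^{\otimes\nu}$, with poles only along the
$D_l$ and of order at most $\nu d$. Multiplication by $\Omega^{\nu d}$ therefore
gives an injection
\[
H^0\big(Y',K_{Y'}^{\otimes\nu}\big)\hookrightarrow
H^0\big(Y,q^*K_X^{\otimes\nu(1+kd)}\big).
\]
So $\kappa(Y)\le\kappa(Y,q^*K_X)$, and the right side equals $\kappa(X)$ by
\cite[Theorem 5.13]{U75}. The reverse inequality follows by pulling back
pluricanonical forms.
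\end{proof}

\begin{rem}
When $c=n$ there are no forms $\beta_i$, and this is Zuo's argument. When $c<n$,
the $\beta_i$ may have poles as sections of $q^*\Omega^1_X$. These poles
disappear in $\Omega_j$ because each $D_l$ is invariant under the foliation
defined by $V$. We therefore never need to compute $c$.
\end{rem}

\subsection{Fibrations carrying a variation of Hodge structure}

The following is a relative form of Griffiths' curvature argument. For $Z$ a
point, compare \cite{BKT13,CCE15}.

\begin{prop}\label{hodge}
Let $f:X\to Z$ be a holomorphic surjection onto a projective manifold of general
type. Suppose that $X$ carries a \vhs\ such that, at a general point, $\theta$ is
injective on $\ker df$. Then $X$ is of general type.
\end{prop}

\begin{proof}
Let $d=n-\dim Z$. Contraction, followed by $\bigwedge^d\theta$, gives a
holomorphic map
\[
\Psi:K_X^{-1}\otimes f^*K_Z\longrightarrow\textstyle\bigwedge^dT_X
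\longrightarrow\bigwedge^d\End E .
\]
Let $U$ be the dense Zariski open set where $\Psi\ne0$. On $U$, the image of
$\Psi$ is the determinant of the subbundle $M=\theta(\ker df)\subset\End E$.

Let $\xi$ be any tangent vector at a point of $U$, and let $\phi\in M$. Then
$[\theta_\xi,\phi]=0$, since $\theta\wedge\theta=0$. So \eqref{hitchin} gives
\[
\big\langle\Theta_{\End E}(\xi,\bar\xi)\phi,\phi\big\rangle
=-\big\langle[[\theta_\xi,\theta_\xi^*],\phi],\phi\big\rangle
=-\big|[\theta_\xi^*,\phi]\big|^2\le0 .
\]
If $0\ne\xi\in\ker df$, the inequality is strict for $\phi=\theta_\xi$, because a
nonzero nilpotent matrix is not normal. Curvature decreases in subbundles. Hence
$\det M$ has seminegative curvature, which is negative on $\ker df$.

The local weights $\log|\Psi|^2$ are therefore plurisubharmonic on $U$. They tend
to $-\infty$ along $X\setminus U$, so they are plurisubharmonic everywhere. They
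define a positive current in $c_1(K_X-f^*K_Z)$ that is smooth on $U$ and positive
definite on $\ker df$.

Write $K_Z$ as the sum of an ample and an effective $\QQ$-divisor. Adding the
pull-back of the corresponding current, we obtain a closed positive current in
$c_1(K_X)$ that is smooth and positive definite on a nonempty open set. On a
compact K\"ahler manifold, a line bundle with such a current is big
\cite[Theorem 1.2]{Bou02}.
\end{proof}

\subsection{Semisimple Shafarevich varieties}

\begin{thm}\label{gentype}
Suppose that the image of $\rho$ is torsion free and that its Zariski closure $G$
has semisimple identity component. Then $Sh_\rho(X)$ is of general type.
\end{thm}

\begin{proof}
We argue by induction on $\dim G$. If $\dim G=0$, then $Sh_\rho(X)$ is a point.

By Theorem~\ref{existence}(1), $\rho$ descends to $Sh_\rho(X)$. It has infinite
image on the resolution of every positive-dimensional subvariety of $Sh_\rho(X)$,
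since such a subvariety is the image of a subvariety of $X$ that is not
contracted. We may thus replace $X$ by a K\"ahler resolution of $Sh_\rho(X)$ and
assume:
\begin{quote}
$(*)$ the positive-dimensional subvarieties $T\subset X$ with $\rho(\pi_1T')$
finite all lie in one proper analytic subset of $X$.
\end{quote}
We must show that $X$ is of general type. Both $(*)$ and this conclusion are
invariant under modifications and finite \'etale covers.

After such a cover, we may assume that $G$ is connected. Let
$\rho_1,\dots,\rho_m$ be the representations of $\pi$ on the simple ideals of the
Lie algebra of $G$. Each $\rho_i$ is irreducible, with Zariski closure a simple
adjoint group $G_i$, and $G\to\prod G_i$ has finite kernel. By Selberg's lemma we
may also assume that each $\rho_i$ has torsion-free image. Apply
Proposition~\ref{KZ} to $\rho$, and let $F$ be a connected component of a general
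fibre of $s$.

\medskip
\emph{Case 1: $F$ is a point.} Then $a$ is generically finite onto its image. So
$Y$ has maximal Albanese dimension, and $\kappa(Y)\ge0$. Let $T$ be a very
general fibre of the Iitaka fibration of a suitable K\"ahler resolution $Y'$. It
has $\kappa(T)=0$ and maximal Albanese dimension.

By Kawamata's theorem \cite[Theorem 24]{K81}, the Albanese map of a compact
K\"ahler manifold with $\kappa=0$ is surjective with connected fibres. So $T$ is
bimeromorphic to a torus. Then $\rho(\pi_1T)$ is an abelian normal subgroup of
$\rho(\pi_1Y')$. The latter has finite index in $\rho(\pi)$, so it is Zariski
dense in $G$. Hence $\rho(\pi_1T)$ is finite, and $T$ is a point by $(*)$. Thus
$Y$ is of general type. By Proposition~\ref{KZ}(1) and Theorem~\ref{t2}, so
is $X$.

\medskip
\emph{Case 2: $\dim F>0$.} By $(*)$, the normal subgroup $\rho(\pi_1F)$ is
infinite. After renumbering, $\rho_1(\pi_1F)$ is infinite, hence Zariski dense in
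$G_1$. In particular $\rho_1|_F$ is irreducible. Since
$\ker\rho\subset\ker\rho_1$, Proposition~\ref{discrete} applies to $\rho_1$.

Conjugate $\sigma_j$ so that it equals $\rho_1^{\tau_j}$ on $\pi_1(F)$. The image
of $\pi_1(F)$ is normal in $\pi$, so Schur's lemma gives
$\sigma_j=\chi_j\otimes\rho_1^{\tau_j}$ for a character $\chi_j$. This character
is unitary, because $|\det\sigma_j|=1$ and $\det\rho_1=1$. So $\rho_1^{\tau_j}$
is itself a \vhs, and we may take $\sigma=\bigoplus_j\rho_1^{\tau_j}$. Then
$\ker\sigma=\ker\rho_1$.

The group $\sigma(\pi)$ is discrete. Indeed, $\sigma(\pi_1F)$ is a discrete,
finitely generated, normal subgroup. So an element of $\sigma(\pi)$ close enough
to $1$ commutes with its generators. Such an element is trivial, since
$\rho_1(\pi_1F)$ is Zariski dense in the adjoint group $G_1$. It follows that the
period map $\Phi:\hat X\to\cD$ of $\sigma$ is proper.

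By induction, the Shafarevich variety of $\rho'=\bigoplus_{i\ge2}\rho_i$ is of
general type (it is a point if $m=1$). After a modification of $X$, the map
$sh_{\rho'}$ lifts to a holomorphic map $f:X\to Z$ onto a smooth projective
model.

The fibres of $(f,\Phi):\hat X\to Z\times\cD$ are compact. An irreducible
component of a fibre projects onto a subvariety $T\subset X$ for which both
$\rho_1(\pi_1T')$ and $\rho'(\pi_1T')$ are finite. Then $\rho(\pi_1T')$ is finite
too. By $(*)$, the map $(f,\Phi)$ is generically an immersion. In other words,
$\theta$ is injective on $\ker df$ at a general point. By
Proposition~\ref{hodge}, $X$ is of general type.
\end{proof}

\subsection{Projectivity}

\begin{proof}[Proof of Theorem \ref{t1}]
The representation $\rho$ is reductive, and so is its pull-back to any finite
\'etale cover. Theorem~\ref{existence} gives the existence of $sh_\rho$ and
statement (3). Theorem~\ref{gentype} gives (2). It remains to prove projectivity.
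A finite quotient of a projective variety is projective, so by the end of the
proof of Theorem~\ref{existence} we may assume that the image of $\rho$ is
torsion free.

Then $Sh_\rho(X)$ is of general type, hence Moishezon. So are its image
$a(Y)/W$ under $g$ and the finite cover $a(Y)$ of that image. A K\"ahler
resolution of $a(Y)$ is thus projective, and its Albanese torus is an abelian
variety. The image of this abelian variety in $A$ contains a translate of $a(Y)$.
Therefore $a(Y)$ and $a(Y)/W$ are projective.

A line bundle on a compact Moishezon space is ample if its top self-intersection
on every subvariety is positive (Nakai--Moishezon; see
\cite[Theorem 3.11]{Ko90}). By Theorem~\ref{existence}(2), $L$ is ample on every
fibre of $g$, hence relatively ample. So $Sh_\rho(X)$ is projective over the
projective variety $a(Y)/W$, and is therefore projective.
\end{proof}

\end{document}
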